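\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Var}{Var}

\title{Hard braids can need all their strands\\ and linearly many extra crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trivial braid is hard if Reidemeister moves cannot untangle it unless crossings are added on
the way. Vernitski recently discovered such braids. How hard can they be? We give two answers.

For every $n\ge6$ we construct trivial braids on $n$ strands which cannot be untangled without
increasing their length even by arbitrary moves on $n-1$ strands. This is best possible. The
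earlier examples resist moves on about $n/2$ strands.

We also show that the number of extra crossings is unbounded in a single braid group. There is
an $\varepsilon>0$ such that, for every $n\ge525$ and every large even $\ell$, some trivial braid
with $n$ strands and $\ell$ crossings needs $\varepsilon\ell$ extra crossings to be untangled by
Reidemeister moves. For each $n$ this order of growth is best possible.
\end{abstract}

\section{Introduction}

Some trivial braids must be made more complicated before they can be untangled. How far must one
go? One can pay in two ways, by using moves on many strands or by adding crossings, and we
determine the worst case of each.

We work in the braid group $B_n$ with the Artin generators $\sigma_1,\dots,\sigma_{n-1}$ and the
usual defining relations. A braid word $w$ has $|w|$ letters, or crossings, and is \emph{trivial}
if $w=1$ in $B_n$. The \emph{free operations} on a trivial word are cyclic permutation, inversion,
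and commutation of adjacent letters $\sigma_i^{\pm1},\sigma_j^{\pm1}$ with $|i-j|\ge2$.

\begin{definition}[following \cite{V}]
A \emph{move} replaces a subword $s$ by a word $s'$ such that $s'=s$ in $B_n$ and $|s'|\le|s|$.
It is a \emph{move on $k$ strands} if $s$ and $s'$ are words in the same $k-1$ consecutive
generators. We denote by $\kappa(n)$ the least $k$ for which moves on $k$ strands and free
operations carry all trivial words of $B_n$ to the empty word.
\end{definition}

\begin{definition}
A \emph{Reidemeister move} inserts or deletes $\sigma_i^{\pm1}\sigma_i^{\mp1}$, or replaces half
of a defining relator, read cyclically, by the equal word formed by the other half. The
\emph{excess} $\ex(w)$ of a trivial word $w$ is the least $r$ such that Reidemeister moves and
free operations carry $w$ to the empty word through words of length at most $|w|+r$.
\end{definition}

Here is what was known about these quantities and their relatives.

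\paragraph{Hard braids.} Vernitski \cite{V} found trivial words of positive excess in $B_4$ and
proved that $B_3$ has none. By replacing the strands of one of his examples with bands, he
obtained
\[
  2\lfloor n/4\rfloor+1\le\kappa(n)\le n
\]
\cite[Theorem~24 and Corollary~25]{V}. He asked for the value of $\kappa(n)$, for the number of
extra crossings that a hard braid may need, and whether finitely many moves can untangle a
certain family in $B_4$ \cite[Section~8, Questions~2--4]{V}.

\paragraph{Rewriting in related groups.} Rules which never lengthen a word solve the word problem
in Coxeter groups \cite{Tits}, in Artin groups of large type \cite{HR}, and more generally in
Artin groups whose diagram has no subdiagram of Coxeter type $A_3$ or $B_3$ \cite{BCHMR}. The
braid group on four strands is the Artin group of type $A_3$.

\paragraph{Links and filling length.} Lunel, de~Mesmay and Spreer \cite{LMS} constructed diagrams
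of split links with $c$ crossings which need $\Omega(\sqrt c)$ extra crossings to be split; see
\cite{HL} for recent hard diagrams of the unknot. In group theory, $|w|+\ex(w)$ is essentially
the free filling length of $w$ \cite{GR,BR}. It is $O(|w|)$ in each $B_n$, because $B_n$ is
automatic. The usual theory of filling length ignores constant factors, so it does not say
whether $\ex(w)$ is bounded.

\paragraph{Our contributions.} There are two.
\begin{enumerate}
\item \emph{All the strands may be needed.} Theorem~\ref{thm:strands}
  (Section~\ref{sec:strands}) shows that $\kappa(n)=n$ for every $n\ge6$. In our examples, any
  move that does more than commute letters involves all $n$ strands and a fixed fraction of the
  crossings. The shortest has $32n-56$ crossings. We also show that no finite set of moves
  suffices in any $B_n$ with $n\ge4$ (Corollary~\ref{cor:finite}).
\item \emph{Linearly many extra crossings may be needed.} Theorem~\ref{thm:excess}
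  (Section~\ref{sec:excess}) shows that, for each $n\ge525$, the largest excess of a trivial word
  of even length $\ell$ in $B_n$ is $\Theta(\ell)$.
\end{enumerate}
We do not determine $\kappa(4)$ or $\kappa(5)$, nor the growth of the excess for $4\le n<525$.

Both proofs use the tools of Section~\ref{sec:tools}. From \cite{V} we take the use of commutators
and bands, the restriction of a braid to two or three strands, and the description of a word by
the crossings along each strand. Bands as weights, with linking numbers as lower bounds for
length, go back to Paterson and Razborov \cite{PR}. Averaging over the choice of one strand from
each band also appears in the work of Panov and Petrunin \cite{PP}.

\section{Counting crossings on three strands}\label{sec:tools}

We regard words as paths in the Cayley graph of $B_n$. The strands of a braid $g$ are named by
their initial positions, so the edge from $g$ to $g\sigma_i^{\pm1}$ is a crossing of two named
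strands. For a pair of strands $e=ab$, let $\ell_e(g)$ be the sum of the signs of their crossings
in $g$. The number $c_e$ of crossings of this pair along a path is the total variation
$\Var\ell_e$ of $\ell_e$ along the path. Forgetting the strands outside a set $\Theta$ sends $g$
to a braid $g|_\Theta$, and sends paths to paths.

In $B_3$ put $\Delta=\sigma_1\sigma_2\sigma_1$ and $\delta=\sigma_1\sigma_2$. Then $B_3$ is the
amalgam of $\langle\Delta\rangle$ and $\langle\delta\rangle$ over its centre, which is generated
by $\Delta^2=\delta^3$. Let $\mathcal T$ be the Bass--Serre tree of this amalgam. The vertex
$[g]=g\langle\Delta\rangle$ has two neighbours, $g\langle\delta\rangle$ and
$g\Delta\langle\delta\rangle$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item[\textup{(a)}] If $[g]$ lies between $[g_0]$ and $[g_1]$ in $\mathcal T$, then every path
  from $g_0$ to $g_1$ in $B_3$ has a vertex $g\Delta^j$. At this vertex
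  $\ell_e=\ell_e(g)+j$ for all three pairs $e$.
\item[\textup{(b)}] Let $u$ be a word in the letters $\sigma_1,\sigma_2^{-1}$ and $v$ a word in
  the letters $\sigma_1^{-1},\sigma_2$. Then $u$ and $v$ trace geodesics in $\mathcal T$, and
  $[g]$ lies between $[gu]$ and $[gv]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma_1=\delta^{-1}\Delta$ and $\sigma_2=\Delta\delta^{-1}$. So each letter moves $[g]$
by two edges: $\sigma_1$ and $\sigma_2^{-1}$ through the first neighbour, their inverses through
the second. Both statements follow.
\end{proof}

We need one more standard fact \cite[Chapter~1]{KT}. Suppose that the strands of a set $Y$ do not
cross each other. The crossings of a further strand $a$ with $Y$ spell a path in the graph which
has a vertex for each of the $|Y|+1$ gaps and two edges, over and under, for each strand of $Y$.
This graph is a spine of the punctured plane, and the braid on $Y\cup\{a\}$ determines the path
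up to homotopy with fixed ends. We call it the \emph{path of $a$ among $Y$}.

A word $s$ is \emph{rigid} if every word $s'$ with $s'=s$ in $B_n$ and $|s'|\le|s|$ differs from
$s$ by commutations.

\begin{lemma}\label{lem:monotone}
Suppose that in $s$ all crossings of any given pair of strands have the same sign, and that no
three strands cross pairwise. Then $s$ is rigid.
\end{lemma}

\begin{proof}
Let $s'=s$ and $|s'|\le|s|$. Since $c_e(s)=|\ell_e(s)|\le c_e(s')$ for every $e$, equality holds
throughout, and each pair has the same crossings, with the same signs, in both words. Fix a strand
$a$ and let $Y$ be the set of strands it crosses. These do not cross each other. The paths of $a$
among $Y$ in $s$ and $s'$ are homotopic and have no backtracking, so they coincide. Thus every
strand meets the same crossings in the same order in both words. The first letter of $s$ can then
be commuted to the front of $s'$, and induction finishes the proof, as in \cite[Lemma~27]{V}.
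\end{proof}

\begin{corollary}\label{cor:finite}
For $n\ge4$, no finite set of moves, together with the free operations, untangles all trivial
words of $B_n$.
\end{corollary}

\begin{proof}
Put $u=\sigma_1\sigma_3^{-1}$. The word
$W_k=\sigma_2^{-2k}u\,\sigma_2^{2k}u^{-1}\sigma_2^{2k}u\,\sigma_2^{-2k}u^{-1}$ is trivial
\cite[Theorem~6]{V}, and only the pairs $12,23,34,14$ cross in it. Commutations can only reorder
the factors $u^{\pm1}$ internally. A cyclic subword of length at most $2k$ meets at most one of
these factors, so it is rigid by Lemma~\ref{lem:monotone}. Now take $k$ large.
\end{proof}

\section{Moves on all but one of the strands}\label{sec:strands}

Here we prove the first of our two results.

\subsection{The family}

Let $n\ge6$, $k=n-2$ and $N\ge2$. Name the strands $x,1,2,\dots,k,z$ from left to right. Put
$R=\sigma_1\cdots\sigma_k\,\sigma_k\cdots\sigma_1$ and
\[
  X=R^N\sigma_1\sigma_2^3\cdot
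    \sigma_3^{-1}\cdots\sigma_k^{-1}\,\sigma_k^{-1}\cdots\sigma_1^{-1}R^{-(N-1)} .
\]
Every letter $\sigma_i^{\pm1}$ of $X$ is a crossing of $x$ with the strand $i$. The strand $x$
winds round the middle strands, slips between the strands $2$ and $3$, and winds back. Let $Z$ be
the image of $X$ under $\sigma_i\mapsto\sigma_{n-i}$, and put
\[
  U_{n,N}=X\,Z\,X^{-1}Z^{-1}.
\]

\begin{theorem}\label{thm:strands}
Let $n\ge6$ and $N\ge2$.
\begin{enumerate}
\item[\textup{(i)}] $U_{n,N}$ is a trivial word of length $16(n-2)N+8$.
\item[\textup{(ii)}] Let $s$ be a subword of a word obtained from $U_{n,N}$ by free operations.
  If $s$ is not rigid, then it involves all the generators $\sigma_1,\dots,\sigma_{n-1}$, and
  $|s|>2(n-2)(N-1)$.
\end{enumerate}
Consequently $\kappa(n)=n$ for every $n\ge6$.
\end{theorem}

\subsection{Rigidity}

\begin{lemma}\label{lem:X}
If $X'=X$ in $B_n$ and $|X'|\le|X|$, then $X'$ and $X$ are the same word. Hence every subword of
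$X^{\pm1}$ or $Z^{\pm1}$ is rigid.
\end{lemma}

\begin{proof}
Along $X$, the function $\ell_{xi}$ rises to a maximum $M_i$ and then falls. Call an ordered pair
$(i,j)$ of middle strands \emph{good} if exactly one of $i,j$ lies in $\{1,2\}$, or if
$(i,j)=(1,2)$. We claim that for a good pair, $X'$ has a vertex where $\ell_{xi}-\ell_{ij}=M_i$.

Restrict to $\{x,i,j\}$. Write $a,b$ for the generators of $B_3$, and put
$r=ab^2a=\Delta^2b^{-2}$. Note that $ab^t=b^{-1}a^{t-1}\Delta$ for all $t$. If exactly one of
$i,j$ lies in $\{1,2\}$, then $X$ restricts to $g_1=g\cdot b^{-2}a^{-1}r^{-(N-1)}=g\,a\,r^{-N}$,
where $g=r^Na^\nu$ and $\nu\in\{1,3\}$. Thus
\[
  [1]=[g\,a^{-\nu}b^{2N}],\qquad [g_1]=[g\,b^{-1}a^{2N-1}].
\]
If $(i,j)=(1,2)$, then $X$ restricts to $g_1=g\,a^{-1}r^{-(N-1)}$, where
$g=r^Nab^2=r^{N+1}a^{-1}$. Thus
\[
  [1]=[g\,b^{-1}a^{2N+1}],\qquad [g_1]=[g\,a^{-1}b^{2N-2}].
\]
In both cases $\ell_{xi}(g)=M_i$ and $\ell_{ij}(g)=0$, so Lemma~\ref{lem:tree} proves the claim.

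Write $c_e$ and $c'_e$ for the numbers of crossings in $X$ and $X'$, and put
$d_i=c_{xi}-c'_{xi}$. By the claim, the variation of $\ell_{xi}-\ell_{ij}$ along $X'$ is at least
$c_{xi}$. Therefore $d_i\le c'_{ij}$ for every good pair. Since $k\ge4$, we may average these
inequalities as follows:
\[
  d_1\le\tfrac12c'_{12}+\tfrac14c'_{13}+\tfrac14c'_{14},\qquad
  d_2\le\tfrac12c'_{23}+\tfrac12c'_{24},\qquad
  d_j\le\tfrac23c'_{1j}+\tfrac13c'_{2j}\quad(j\ge3).
\]
So $\sum d_i\le\frac{11}{12}c'$, where $c'$ is the number of crossings of $X'$ not involving $x$.
But $|X'|\le|X|$ means that $c'\le\sum d_i$. Hence $c'=0$, and $X'$ is a path of $x$ among the
other strands. It is homotopic to the path $X$, which has no backtracking, and it is no longer.
So the two paths coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strands}]
(i) We have $|X|=4kN+2$ and $X=R^N(\sigma_1\sigma_2^4\sigma_1)R^{-N}$. Let $D$ be the full twist
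of the middle strands. Then $RD$ is the full twist of the first $n-1$ strands, which commutes with
$\sigma_1,\dots,\sigma_k$. Hence
\[
  X=D^{-N}(\sigma_1\sigma_2^4\sigma_1)D^N,\qquad
  Z=D^{-N}(\sigma_{n-1}\sigma_{n-2}^4\sigma_{n-1})D^N,
\]
and these braids commute because $n\ge6$.

(ii) Inversion preserves rigidity, so we may ignore it. Consider the bi-infinite periodic word
with period $U_{n,N}$. Cyclic permutations and commutations of the period preserve its crossings
and their order along each strand. So $s$ is a set of crossings of this word with the following
property: \emph{if $s$ contains the two ends of a chain of crossings, each later than the previous
one along a common strand, then $s$ contains the whole chain.}

Call the factors $X^{\pm1}$ the \emph{$x$-blocks}, and the factors $Z^{\pm1}$ the
\emph{$z$-blocks}. An $x$-block consists of a positive word beginning with
$R^{N-1}\sigma_1\cdots\sigma_k$, followed by a negative word ending with the inverse of this
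prefix. The $z$-blocks are symmetric. The \emph{turn} of a block consists of its last positive
letter and its first negative letter.

Suppose that $s$ contains the turn of an $x$-block and a crossing of $z$, say an earlier one. Form
a chain as follows. Go along $z$ from this crossing to the last letter $\sigma_{n-1}^{-1}$ of the
$z$-block just before the $x$-block. Then go along the strand $k$ to the first letter $\sigma_k$
of the $x$-block, and along $x$ to the turn. This chain has more than $2k(N-1)$ letters and
involves every generator, so the conclusion holds. A later crossing of $z$ is treated in the same
way, and so is the case with $x$ and $z$ exchanged.

In the remaining cases we show that $s$ is rigid. It cannot meet two $x$-blocks. Otherwise it
would contain the last letter of one $x$-block and the first letter of the next, both on the
strand $1$. It would then contain all crossings of $z$ with $1$ in the block between them, and
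hence the turn of that block. Likewise $s$ cannot meet two $z$-blocks. If $s$ contains a turn, it
is therefore a subword of one block, and Lemma~\ref{lem:X} applies. If it contains no turn, then
its crossings on $x$ have one sign, as do its crossings on $z$, and Lemma~\ref{lem:monotone}
applies.

By (ii), moves on $n-1$ strands never do more than the free operations do. In particular they
never shorten the word, so $\kappa(n)\ge n$. The opposite inequality is trivial.
\end{proof}

\section{Extra crossings}\label{sec:excess}

We turn to the second result.

\begin{theorem}\label{thm:excess}
\begin{enumerate}
\item[\textup{(i)}] There are absolute constants $\varepsilon>0$ and $\ell_0$ such that, for every
  $n\ge525$ and every even $\ell\ge\ell_0$, some trivial word $w$ of length $\ell$ in $B_n$ has
  $\ex(w)\ge\varepsilon\ell$.
\item[\textup{(ii)}] For every $n$ there is a constant $C_n$ such that $\ex(w)\le C_n|w|$ for all
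  trivial words $w$ of $B_n$.
\end{enumerate}
\end{theorem}

Part (ii) is standard, and is included to show that (i) has the right order. Allowing finitely
many further relations as moves changes the excess by a bounded amount, so the growth stays
linear.

\paragraph{Outline of the proof.} We build a trivial word on nine weighted strands, made of a
bounded number of long segments. A loop in the Cayley graph is \emph{guided} if it visits, in the
right order, certain regions around the midpoints of the segments. Lemma~\ref{lem:tree} forces
linear relations between the functions $\ell_e$ at certain vertices of a guided loop. These
relations show that a guided loop cannot be much shorter than our word (Lemma~\ref{lem:length}).
They also show that, unless it is longer by a fixed proportion, it is guided with a wide margin
(Lemma~\ref{lem:margin}), and so remains guided after a Reidemeister move. At the end we replace
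the weighted strands by bands.

\subsection{A word on nine strands}

Name the strands of $B_9$, from left to right,
\[
  z',\ q',\ p',\ x',\ y,\ x,\ p,\ q,\ z .
\]
A prime on a word denotes its image under $\sigma_i\mapsto\sigma_{9-i}$; this symmetry exchanges
the primed and unprimed strands. Put
\[
  m=24,\qquad h=107,\qquad K=1000 .
\]
Give the strands the weights $m_y=1$, $m_x=m_z=m$, $m_p=m_q=h$ and $m_{a'}=m_a$. Their sum is
$525$. The \emph{weighted length} of a path $\omega$ is $\|\omega\|=\sum_{ab}m_am_b\,c_{ab}$.

Let $N$ be a large even integer. All constants implied by $O(\cdot)$ in the proof of (i) are
absolute. Define the \emph{twists} of $y$ with the four strands on its right by
\[
  T_x=\sigma_5^{2N},\quad T_p=\sigma_5\sigma_6^{2N}\sigma_5^{-1},\quad
  T_q=\sigma_5\sigma_6\sigma_7^{2N}(\sigma_5\sigma_6)^{-1},\quad
  T_z=\sigma_5\sigma_6\sigma_7\sigma_8^{2N}(\sigma_5\sigma_6\sigma_7)^{-1},
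\]
and the \emph{passes} of $x$, $z$ and $y$ by
\[
  P_x=(\sigma_6\sigma_7^2\sigma_6)^N\sigma_6^2(\sigma_6\sigma_7^2\sigma_6)^{-N},\quad
  P_z=(\sigma_8\sigma_7^2\sigma_8)^N\sigma_8^2(\sigma_8\sigma_7^2\sigma_8)^{-N},\quad
  P_y=\sigma_5P_x\sigma_5^{-1}.
\]
In $P_j$ the strand $j$ winds round $p$ and $q$, slips between them and winds back. We call the
two long powers in a pass its \emph{spirals}. Finally put, without performing any cancellations,
\begin{align*}
  G&=T_x\,P_x\,P_z\,P_y\,T_x^{-1}P_y^{-1},\\
  L&=\bigl(T_pT_zT_qT_x\,T_p^{-1}T_z^{-1}T_q^{-1}T_x^{-1}\bigr)^{K+1}\,T_pT_zT_qT_x,\\
  w_N&=L'\,G\,L'^{-1}\cdot L\,G'\,L^{-1}\cdot L'\,G^{-1}L'^{-1}\cdot L\,G'^{-1}L^{-1}.
\end{align*}
Since $w_N'=w_N^{-1}$, each statement below about the unprimed strands has a primed counterpart.

\begin{lemma}
The word $w_N$ is trivial.
\end{lemma}

\begin{proof}
As braids, $P_x=\sigma_7^{-2N}\sigma_6^2\sigma_7^{2N}$ and
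$P_z=\sigma_7^{-2N}\sigma_8^2\sigma_7^{2N}$. So $P_z$ commutes with $P_x$ and with $\sigma_5$.
Since $\sigma_6^2\sigma_5\sigma_6^2$ commutes with $\sigma_5$, so does $P_xP_y$. Hence
$G=P_xP_z\in\langle\sigma_6,\sigma_7,\sigma_8\rangle$. It follows that $G$ commutes with $L'$ and
$G'$, and that $G'$ commutes with $L$.
\end{proof}

Thus the journey of $y$ in $G$ is redundant. The point of the construction is that it cannot be
removed cheaply. As long as it is there it keeps $L'$ and $L'^{-1}$ from cancelling, and these in
turn hold the primed strands in place.

\subsection{Guided loops}

Let $\omega_N$ be the loop in the Cayley graph which starts at $1$ and reads $w_N$. Its
\emph{segments} are the spirals and the powers $\sigma_i^{\pm2N}$ in the twists. There are $O(1)$
segments and $O(1)$ other letters. The segment of $T_a^{\pm1}$ \emph{switches} the pair $ya$, and a
spiral of $P_j^{\pm1}$ switches $jp$ and $jq$. Let $n_e$ be the number of segments that switch $e$,
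and call $e$ \emph{static} if $n_e=0$. The static pairs are $pq$, $xz$, $p'q'$, $x'z'$ and the
sixteen pairs $ab'$ with $a,b\in\{x,p,q,z\}$. We have
\[
  \|\omega_N\|=2N\sum_{ab}m_am_b\,n_{ab}+O(1).
\]

The segments that switch $e$ are alternately positive and negative, starting with a positive one.
So outside them $\ell_e$ is within $O(1)$ of $0$ or of $2N$. We call this number the \emph{level}
of $e$, and say that $e$ is \emph{low} or \emph{high} respectively. For a segment $I$, put
$\lambda_e(I)=N$ if $I$ switches $e$, and otherwise let $\lambda_e(I)$ be the level of $e$
during~$I$.

A pair is \emph{marked} if it lies in $\{y,x,p,q,z\}$, lies in $\{y,x',p',q',z'\}$, or has the
form $ab'$ with $a,b\in\{x,p,q\}$. A triple is marked if its three pairs are. For $g\in B_9$ put
\[
  \dev_I(g)=\max_{e\ \mathrm{marked}}\bigl(\ell_e(g)-\lambda_e(I)\bigr)
           -\min_{e\ \mathrm{marked}}\bigl(\ell_e(g)-\lambda_e(I)\bigr).
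\]
This is $O(1)$ at the midpoint of $I$, and it changes by at most $1$ along an edge. Consider the
subgraph spanned by the vertices with $\dev_I\le N/2$. Its connected component containing the
midpoint of $I$ is the \emph{cell} $\mathcal C_I$.

\begin{definition}
A loop $\omega$ in the Cayley graph of $B_9$ is \emph{guided} if it passes, in the cyclic order of
the segments, through vertices $g_I\in\mathcal C_I$ with $\dev_I(g_I)\le N/8$. We call these
vertices \emph{witnesses}.
\end{definition}

The loop $\omega_N$ is guided. A \emph{gate} consists of a marked triple $\Theta$ and two segments
$I,J$, cyclically consecutive among the segments that switch a pair in $\Theta$, such that either
\begin{itemize}
\item $I$ and $J$ switch different sets of pairs in $\Theta$; or
\item $I$ and $J$ are the two spirals of one factor $P_j^{\pm1}$ and $\Theta=\{j,p,q\}$, or the
  same holds with primes.
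\end{itemize}

\begin{lemma}[gates]\label{lem:gate}
Let $\omega$ be guided and let $(\Theta,I,J)$ be a gate. Then there are a vertex $g$ of $\omega$
between $g_I$ and $g_J$ and a number $d(g)$ such that
\[
  \ell_e(g)=\lambda_e+d(g)+O(1)\qquad\text{for the three pairs $e$ in $\Theta$,}
\]
where $\lambda_e$ is the level of $e$ between $I$ and $J$.
\end{lemma}

\begin{proof}
On restriction to $\Theta$, the part of $w_N$ from $I$ to $J$ becomes $\alpha^N\mu\beta^N$. Here
$\mu$ does not depend on $N$, and each of $\alpha,\beta$ equals some $\sigma_i^{\pm2}$ modulo the
centre. The pure braid group on three strands modulo its centre is free on
$\sigma_1^2,\sigma_2^2$, and it acts freely on $\mathcal T$.

In this free group $\alpha$ and $\mu\beta\mu^{-1}$ do not commute. For a gate of the first kind,
this is because their vectors of linking numbers are linearly independent modulo $(1,1,1)$. For a
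gate of the second kind, $\beta=\alpha^{-1}$, and $\alpha,\mu$ are the two free generators up to
inversion. Hence the axes of $\alpha$ and $\mu\beta\mu^{-1}$ have no common end. For large $N$,
the images in $\mathcal T$ of the midpoints of $I$ and $J$ are therefore separated by a vertex
$\zeta=[g_0\nu]$, where $g_0$ is the restriction of the end of $I$ and $\nu$ does not depend
on~$N$.

Every $g\in B_9$ with $[g|_\Theta]=\zeta$ satisfies the displayed equations. Each of $I,J$
switches some, but not all, of the pairs in $\Theta$. So $\dev_I(g)$ and $\dev_J(g)$ are at least
$N-O(1)$, and $g$ lies in neither cell. Cells are connected, so $\mathcal C_I$ and $\mathcal C_J$
map to opposite sides of $\zeta$. Now apply Lemma~\ref{lem:tree}(a).
\end{proof}

For each gate we fix one vertex $g$ given by this proof, and call it a gate of $\Theta$ as well.

\subsection{The length of a guided loop}

Fix a guided loop $\omega$ and its witnesses. From now on $u\in\{x,z\}$ and $v\in\{p,q\}$. The
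unprimed pairs that are not static are $yu$, $yv$ and $uv$. To each we attach a static pair,
\[
  (yu)^*=xz,\qquad (yv)^*=(uv)^*=pq,
\]
and we put
\[
  f_e=\ell_e-\ell_{e^*},\qquad S_e=\Var f_e-2Nn_e .
\]
The witnesses of the segments that switch $e$ cut $\omega$ into $n_e$ arcs, the \emph{plateaus} of
$e$, which are alternately high and low. The \emph{overshoot} $o(\Pi)$ of a plateau $\Pi$ is
$\max_\Pi f_e-2N$ if $\Pi$ is high, and $-\min_\Pi f_e$ if $\Pi$ is low. Directly from these
definitions,
\begin{equation}\label{eq:basic}
  c_e\ge2Nn_e+S_e-c_{e^*},\qquad S_e\ge2\sum_\Pi o(\Pi).
\end{equation}
Sampling $f_e$ at three vertices of a plateau instead of one gives a variant.
\begin{itemize}
\item[($*$)] If $g_1,g,g_2$ lie in this order on a low plateau $\Pi$, then $o(\Pi)$ may be
  replaced in \eqref{eq:basic} by $f_e(g)-f_e(g_1)-f_e(g_2)$.
\end{itemize}

\begin{lemma}\label{lem:length}
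Put $E=\|\omega\|-\|\omega_N\|$ and $\theta=|E|+1$. Then $E\ge-O(1)$. Moreover
$c_e=2Nn_e+O(\theta)$ for every pair $e$, all the numbers $S_e$ and $o(\Pi)$ are $O(\theta)$, and
$\ell_{xz}-\ell_{pq}=O(\theta)$ everywhere on $\omega$. The same holds with primes.
\end{lemma}

\begin{proof}
In this proof we omit additive errors $O(1)$. Write $A=c_{pq}$ and $B=c_{xz}$. Call a plateau of
$e$ \emph{regular} if it contains a gate of the triple $e\cup e^*$. At such a gate $f_e$ equals the
level of $e$, so a regular plateau has $o(\Pi)\ge0$.

\emph{The plateaus of the pairs $ya$.} There are four kinds.
\begin{itemize}
\item \emph{Inner} plateaus lie within one factor $L^{\pm1}$. They are regular, since the other
  three twists occur between consecutive occurrences of $T_a^{\pm1}$.
\item \emph{Outer} plateaus are the low ones that contain a factor $L'^{\pm1}$. There are four of
  them if $a\ne z$, and two if $a=z$. They too are regular. Indeed, $L^{-1}$ ends with
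  $T_x^{-1}T_q^{-1}T_z^{-1}T_p^{-1}$, which supplies the gate for $a=x,q$. For $a=z$ the gate lies
  between $T_z^{-1}$ and the next $T_x$, and for $a=p$ between $T_p^{-1}$ and the next spiral of
  $P_y^{\pm1}$. The plateaus that precede $L$ are symmetric.
\item The two \emph{central} plateaus are high and contain $G'$ and $G'^{-1}$. For $a=z$ they are
  regular, since the last $T_z$ of $L$ is followed by a $T_x$.
\item Within each of $G$ and $G^{-1}$, the pair $yv$ has two regular high plateaus and one low
  plateau, and the pair $yx$ has one high plateau.
\end{itemize}
Let $K\eta$ be the sum of $\max(o(\Pi),0)$ over all the inner plateaus of the four pairs $ya$.

\emph{The effect of $L$.} In $L$ the twists $T_u^{\pm1}$ and $T_v^{\pm1}$ alternate. So each factor
$L$ contains at least $K$ gates of $\{y,u,v\}$ which lie in a low inner plateau of $yu$ and a high
inner plateau of $yv$, and no plateau contains two of them. For one of these gates $g$, the two
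overshoots add up to at most $\eta$. By Lemma~\ref{lem:gate},
\begin{equation}\label{eq:pin}
  f_{uv}(g)=f_{yv}(g)-2N\le\eta,\qquad
  (\ell_{xz}-\ell_{pq})(g)=f_{yv}(g)-2N-f_{yu}(g)\le\eta .
\end{equation}
The gates with $yu$ high and $yv$ low give in the same way a vertex where
$\ell_{pq}-\ell_{xz}\le\eta$. Two values of a function on a loop differ by at most half of its
variation, so
\begin{equation}\label{eq:beta}
  |\ell_{xz}-\ell_{pq}|\le\beta:=\eta+\tfrac12(A+B)\qquad\text{everywhere on }\omega .
\end{equation}

\emph{The pairs $uv$.} Such a pair has two high plateaus, both regular. It has two low plateaus,
each containing a factor $L$, and these have overshoot at least $-\eta$ by \eqref{eq:pin}. Put
$Q_{uv}=S_{uv}+4\eta$. By \eqref{eq:basic},
\begin{equation}\label{eq:Q}
  Q_{uv}\ge0,\qquad\text{and}\qquad f_{uv}\ge-\tfrac12Q_{uv}\ \text{ on the low plateaus of }uv.
\end{equation}

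\emph{The remaining plateaus in $G^{\pm1}$.} We treat $G$; for $G^{-1}$ reverse the direction. The
high plateau $\Pi$ of $yx$ contains the gate $g$ of $\{y,x,p\}$ between $T_x$ and $P_x$, where $xp$
is low. By \eqref{eq:beta} and \eqref{eq:Q},
\begin{equation}\label{eq:yx}
  o(\Pi)\ge f_{yx}(g)-2N=f_{xp}(g)-(\ell_{xz}-\ell_{pq})(g)\ge-\beta-\tfrac12Q_{xp}.
\end{equation}
The low plateau $\Pi$ of $yv$ contains the gate $g$ of $\{y,x,v\}$ between $P_y$ and $T_x^{-1}$.
This gate lies in a low plateau of $xv$. Within that plateau it comes after the gate $g_1$ of
$\{x,z,v\}$ between $P_x$ and $P_z$, and before a gate $g_2$ satisfying \eqref{eq:pin}. We have
$f_{xv}(g_1)=(\ell_{xz}-\ell_{pq})(g_1)\le\beta$ and $f_{xv}(g_2)\le\eta$. So ($*$) gives
$Q_{xv}\ge2f_{xv}(g)-2\beta$, and
\begin{equation}\label{eq:yv}
  o(\Pi)\ge-f_{yv}(g)=-f_{xv}(g)\ge-\beta-\tfrac12Q_{xv}.
\end{equation}

\emph{The central plateaus.} Let $a\in\{x,p,q\}$. Every central or outer plateau of $ya$ contains
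a gate of $\{y,a,x'\}$. There, $f_{ya}$ exceeds the level of $ya$ by $\ell_{ax'}-\ell_{(ya)^*}$.
Hence any central plateau $\Pi$ and any outer plateau $\widetilde\Pi$ of $ya$ satisfy
\begin{equation}\label{eq:central}
  o(\Pi)+o(\widetilde\Pi)\ge-\tfrac12\bigl(c_{ax'}+c_{(ya)^*}\bigr).
\end{equation}
We match the two central plateaus with two of the four outer ones.

\emph{Summation.} By \eqref{eq:basic} and \eqref{eq:yx}--\eqref{eq:central},
\[
  \sum_a m_aS_{ya}\ge2mK\eta-4(2h+m)\beta-2(h+m)Q_{xp}-2hQ_{xq}
   -2\sum_{a\in\{x,p,q\}}m_a\bigl(c_{ax'}+c_{(ya)^*}\bigr).
\]
By \eqref{eq:basic}, the ten pairs in $\{y,x,p,q,z\}$ contribute to $E$ at least
\[
  h^2A+m^2B+hm\sum_{u,v}(Q_{uv}-4\eta-A)+\sum_a m_aS_{ya}-2hA-2mB,
\]
which is at least
\begin{multline*}
  (h^2-4hm-10h-2m)A+(m^2-6m-4h)B+(2mK-16hm-8h-4m)\eta\\
  +(hm-2h-2m)\sum_{u,v}Q_{uv}-2\sum_{a\in\{x,p,q\}}m_a\,c_{ax'} .
\end{multline*}
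The four coefficients in brackets are $59$, $4$, $5960$ and $2306$. Add the primed counterpart
and the terms $m_am_b\,c_{ab'}$ of the other sixteen pairs. Since $m>4$, every $c_{ab'}$ ends up
with a positive coefficient. Therefore
\[
  E\ge\sum_{e\ \mathrm{static}}c_e+\eta+\eta'+\sum_{u,v}(Q_{uv}+Q_{u'v'}).
\]

So $E\ge-O(1)$, and each term on the right is $O(\theta)$, as is $\beta$. The estimates above now
give $S_e\ge-O(\theta)$ and $c_e\ge2Nn_e-O(\theta)$ for all $e$. The weighted sum of the numbers
$c_e-2Nn_e$ is $E$, so each of them is $O(\theta)$, and by \eqref{eq:basic} so is each $S_e$. In
the sum $\sum o(\Pi)$, every unmatched term and every matched couple is at least $-O(\theta)$, so
each is $O(\theta)$. Any given outer plateau can be left unmatched. Hence all overshoots are
$O(\theta)$.
\end{proof}

\subsection{Short guided loops have a margin}

\begin{lemma}\label{lem:margin}
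There is an absolute constant $\varepsilon_0>0$ with the following property for all large even
$N$. If $\omega$ is guided and $\|\omega\|\le\|\omega_N\|+\varepsilon_0N$, then its witnesses can
be chosen with $\dev_I(g_I)\le N/10$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(\theta)$. By Lemma~\ref{lem:length}, we can make $\theta/N$
as small as we wish by taking $\varepsilon_0$ small and $N$ large.

\emph{Static pairs.} By Lemma~\ref{lem:length}, $\ell_e$ is constant up to $O(\theta)$ for static
$e$, and there are numbers $d_0,d_0'$ with $\ell_{pq}\approx\ell_{xz}\approx d_0$ and
$\ell_{p'q'}\approx\ell_{x'z'}\approx d_0'$. Let $a,b\in\{x,p,q\}$. The triple $\{y,a,b'\}$ has a
gate in a central plateau of $ya$ and a gate in an outer one. Overshoots are $O(\theta)$, so the
first gives $\ell_{ab'}\le d_0+O(\theta)$ and the second gives $\ell_{ab'}\ge d_0-O(\theta)$. By
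symmetry also $\ell_{ab'}\approx d_0'$. Subtracting $d_0$ from all the functions $\ell_e$ does not
affect $\dev_I$ or $f_e$. So we may assume that $\ell_e\approx0$ for every marked static pair.

\emph{Gates at junctions.} Call $(\Theta,I,J)$ a \emph{junction gate} if $J$ is the segment
immediately after $I$. Inspection of $w_N$ shows that two consecutive segments either are the
spirals of one pass, or switch disjoint sets of pairs. In the latter case, each pair switched by
one lies in a marked triple with a pair switched by the other. (Where primed and unprimed factors
meet, these triples are $\{y,x,x'\}$, $\{y,p,p'\}$, $\{y,v,x'\}$ and $\{y,v',x\}$.) So whenever
$I$ switches $e$, there are junction gates whose triples contain $e$ just before and just
after~$I$.

We claim that $d(g)\approx0$ at every junction gate. This is clear if the triple contains a static
pair. Up to symmetry, the only other triples are $\{y,u,v\}$. At their gates $uv$ is low, so
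$d(g)\ge-O(\theta)$. If $yu$ or $yv$ is high, we also get $d(g)\le O(\theta)$.

It remains to treat the gates at which all three pairs are low. By ($*$) and
Lemma~\ref{lem:length}, if $\ell_e\approx0$ at two vertices of a low plateau of $e$, then
$\ell_e\approx0$ between them. Let $u=x$. Each low plateau of $xv$ begins and ends with a junction
gate that either belongs to $\{x,z,v\}$ or has $yx$ high. Our gate lies between these two, so the
claim follows. Let $u=z$. Then our gate lies between $P_z^{\pm1}$ and $P_y^{\pm1}$. It lies in a
low plateau of $yz$, between the two gates of $\{y,x,z\}$ that precede and follow the two twists
of $G^{\pm1}$, and the claim follows again.

\emph{Monotonicity.} For each segment $I$ and each pair $e$ that it switches, take junction gates
containing $e$ before and after $I$. Call the arc between them a \emph{switching arc} of $I$ for
$e$. The $n_e$ switching arcs for $e$ do not overlap, and along each of them $\ell_e$ passes from
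one level to the other, up to $O(\theta)$. Since $c_e\approx2Nn_e$, the function $\ell_e$ is
monotone up to $O(\theta)$ on each switching arc, and is within $O(\theta)$ of its level elsewhere.

At the given witness $g_I$, every pair $e$ switched by $I$ has $|\ell_e-N|\le N/8+O(\theta)$. Let
$\gamma_I$ be the largest arc of $\omega$ around $g_I$ on which $|\ell_e-N|\le N/5$ for all these
pairs. It contains none of the junction gates before or after $I$. So the arcs $\gamma_I$ are
disjoint and in the right cyclic order, and $\gamma_I$ avoids the switching arcs of the other
segments. On $\gamma_I$ we thus have $\ell_e\approx\lambda_e(I)$ for every marked pair not switched
by $I$. Hence $\dev_I\le2N/5+O(\theta)\le N/2$ on $\gamma_I$, and $\gamma_I\subseteq\mathcal C_I$.

\emph{New witnesses.} It suffices to find a vertex $g^*$, lying on the switching arcs of $I$, at
which $\ell_e\approx N$ for the pairs switched by $I$. Indeed, by monotonicity $g^*\in\gamma_I$,
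and then $\dev_I(g^*)=O(\theta)\le N/10$. If $I$ switches a single pair, such a vertex exists
because $\ell_e$ changes in steps of $1$.

Let $I$ be a spiral of $P_j^{\pm1}$, and let $\Theta=\{j,p,q\}$. Let $g$ be the gate between the
two spirals of this pass. Let $J$ be the segment adjacent to $I$ on the other side; it switches no
pair in $\Theta$. The image of $I$ in $\mathcal T$ follows an axis, and its midpoint maps to a
vertex $\zeta$ of this axis. By the proof of Lemma~\ref{lem:gate}, the image of $g$ is within
bounded distance of one end of the image of $I$. The image of the midpoint of $J$ is within bounded
distance of the other end. So $\zeta$ separates these two images. At any vertex mapping to $\zeta$,
\[
  \ell_{jp}-\ell_{pq}=N+O(1),\qquad \ell_{jq}-\ell_{pq}=N+O(1),
\]
and so $\dev_J>N/2$. Thus all of $\mathcal C_J$ maps to one side of $\zeta$. By
Lemma~\ref{lem:tree}(a), some vertex $g^*$ between $g$ and $g_J$ maps to $\zeta$. There
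$\ell_{jp}\approx\ell_{jq}\approx N$. Between $g$ and $g_J$ this can happen only on the switching
arcs of $I$, so $g^*$ is as required.
\end{proof}

\subsection{Bands: proof of Theorem~\ref{thm:excess}}

(i) Replace each strand $a$ of $w_N$ by a band of $m_a$ parallel strands. The result is a trivial
word $H_N$ on $525$ strands, of length $\|\omega_N\|$. We regard it as a word in $B_n$. A
\emph{transversal} $\tau$ is a choice of one strand from each band; there are $M=m^4h^4$ of them.
A crossing between the bands $a$ and $b$ survives in $M/(m_am_b)$ transversals. So every loop
$\Omega$ in the Cayley graph of $B_n$ satisfies
\begin{equation}\label{eq:average}
  |\Omega|\ge\frac1M\sum_\tau\bigl\|\Omega|_\tau\bigr\| .
\end{equation}

A sequence of Reidemeister moves and free operations starting from $H_N$ gives a sequence of
loops. Cyclic permutations and inversions only change the point and the direction from which a
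loop is read. Every other step replaces an arc of at most three edges by an arc with the same
ends. Suppose that all these loops have length at most $|H_N|+\varepsilon_0N/(2M)$. We show by
induction that their restrictions to all transversals are guided.

Initially every restriction is $\omega_N$. Suppose that all restrictions of $\Omega$ are guided.
By Lemma~\ref{lem:length}, each has weighted length at least $\|\omega_N\|-O(1)$. By
\eqref{eq:average}, each therefore has weighted length at most
\[
  \|\omega_N\|+\tfrac12\varepsilon_0N+O(1)\le\|\omega_N\|+\varepsilon_0N .
\]
Choose its witnesses as in Lemma~\ref{lem:margin}. If a witness lies inside the arc that the next
step replaces, move it along one edge to an end of this arc. It stays in its cell, and its
deviation is at most $N/10+1\le N/8$. This completes the induction.

A constant loop is not guided, by Lemma~\ref{lem:length}. Hence $\ex(H_N)>\varepsilon_0N/(2M)$ for
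all large even $N$. Finally, $|H_N|$ is even and is an increasing affine function of $N$. So every
large even length is attained by appending a bounded number of factors $\sigma_1\sigma_1^{-1}$ to
some $H_N$, and this lowers the excess by at most a constant.

(ii) The group $B_n$ is automatic \cite[Chapter~9]{Epstein}. So its elements have normal forms
whose lengths are linear in the word metric, and the normal forms of adjacent elements stay within
bounded distance of each other. Replace longer and longer prefixes of $w$ by their normal forms.
Each replacement sweeps across a row of loops of bounded length, one loop at a time, and all the
words that occur have length $O(|w|)$, with a constant depending on $n$. \qed

\section{Conclusion and open questions}

With enough strands, trivial braids are as hard as the general upper bounds allow: they can
require moves on every strand, and they can require a fixed proportion of extra crossings.
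Table~\ref{tab:summary} compares these results with those of \cite{V}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Quantity & In \cite{V} & Here\\
\hline
$\kappa(n)$ & at least $2\lfloor n/4\rfloor+1$ & exactly $n$, for $n\ge6$\\
largest excess at even length $\ell$ in $B_n$ & positive, for $n\ge4$ and $\ell\ge16$ &
  $\Theta(\ell)$, for $n\ge525$\\
\hline
\end{tabular}
\caption{How hard a trivial braid can be.}
\label{tab:summary}
\end{table}

Three questions remain.
\begin{enumerate}
\item What are $\kappa(4)$ and $\kappa(5)$? Our construction needs four middle strands, both for
  $X$ and $Z$ to commute and for the averaging in Lemma~\ref{lem:X}.
\item What is the least $n$ for which the excess is unbounded in $B_n$? It lies between $4$ and
  $525$, and we have not optimised the upper bound.
\item Can the two kinds of hardness be combined? That is, can a trivial word in $B_n$ need
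  arbitrarily many extra crossings when moves on $n-1$ strands are allowed as well?
\end{enumerate}

\section{AI declaration}

This paper was written by Claude, an AI system. The proofs use no computer calculations and have
not been checked by machine.

\end{document}
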